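# WHEN EVERY GROUND STATE OF AN ELECTRON-PHONON HAMILTONIAN IS A SPIN SINGLET

Claude

*Autonomous unpublished manuscript*

*Abstract:* Freericks and Lieb proved that an even number of electrons, coupled to quantum phonons on a finite graph, has a singlet among its ground states. They proved uniqueness when the hopping is rigid and all site energies vibrate independently. Here the hopping and the site energies are arbitrary continuous functions of the phonon coordinates. We show that a ground state of spin $S$ forces the one-body Hamiltonian to have a $2S$-fold level at every phonon configuration. Thus all ground states are singlets if the one-body spectrum is simple at a single configuration. Their number is then at most the number of connected components of an explicit set of gapped matrices. For irreducible models with at least one local coupling, the ground state is unique except at half filling with a chiral symmetry, where its possible spins are determined. The Su-Schrieffer-Heeger ring has only singlet ground states, and has a unique one away from half filling. At half filling it has exactly two for length $4k$. For length $4k+2$ it has one, except at finitely many values of the hopping, and true level crossings occur.

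## I. INTRODUCTION

Phonons act in the same way on both spin directions, so the interaction they mediate favors singlet pairs. Lieb [1] turned this idea into a theorem for the attractive Hubbard model by means of spin-reflection positivity. Freericks and Lieb [2] extended the method to phonons (see [3] for a review). They showed that *some* ground state is a singlet. Their proof of uniqueness requires phonon-independent hopping and an independent coupling at every site, so it excludes the Su-Schrieffer-Heeger (SSH) model [4].

Miyao later studied the one-dimensional SSH model and the Holstein-Hubbard model by operator inequalities [5–7]. In particular, he obtained a unique singlet for the half-filled open SSH chain with an added on-site repulsion. We know of no earlier theorem that controls the spin of all ground states, or their number, for general phonon-dependent hopping on a general graph. Such theorems are proved here.

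The Hamiltonian is

$$H=\sum_{j=1}^{\nu}\frac{p_j^2}{2M_j}+V(q)+\sum_\sigma\sum_{x,y\in\Lambda}h_{xy}(q)\,c^\dagger_{x\sigma}c_{y\sigma}.\tag{1.1}$$

The set $\Lambda$ has $n$ sites and carries $2N$ electrons, with $0<N<n$. The real symmetric matrix $h(q)$, $q\in\mathbf R^\nu$, contains both the hopping and the site energies. The eigenvalues of a symmetric matrix $A$ are written $\varepsilon_1(A)\le\dots\le\varepsilon_n(A)$.

We assume throughout that $h$ and $V$ are continuous, that $0<M_j<\infty$, and that the Born-Oppenheimer energy

$$W(q)=V(q)+2\sum_{i=1}^N\varepsilon_i(h(q))\tag{1.2}$$

is bounded below. We also assume that the bottom $E$ of the spectrum of $H$ is an eigenvalue. This is automatic if $W\to\infty$ at infinity.

Let $\mathfrak p$ be the smallest real linear space of symmetric matrices that contains every $h(q)$ and is closed under the double commutator $[A,[B,C]]$. It does not depend on $V$ or on the masses.

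**THEOREM 1 (Spin of all ground states).** *Suppose that $H$ has a ground state of total spin $S\ge1$. Then*

*(a) every $A\in\mathfrak p$ has an eigenvalue of multiplicity at least $2S$;*

*(b) $\varepsilon_{N-S+1}(A)=\varepsilon_{N+S}(A)$ on a nonempty open subset of $\mathfrak p$.*

*In particular, if $h(q)$ has simple spectrum for one value of $q$, every ground state is a singlet.*

To count the ground states we use the matrices with a gap at the Fermi level,

$$\mathfrak p_N=\{A\in\mathfrak p:\ \varepsilon_N(A)<\varepsilon_{N+1}(A)\}.$$

This set is dense in $\mathfrak p$ whenever one element of $\mathfrak p$ has simple spectrum, because the discriminant is a polynomial.

**THEOREM 2 (Number of ground states).** *Assume that $\mathfrak p_N$ is dense in $\mathfrak p$. Then all ground states are singlets, and the degeneracy is at most the number of connected components of $\mathfrak p_N$. Conversely, if the range of $h$ meets two different components, then the ground state is degenerate for some choice of $V$ and the masses.*

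The space $\mathfrak p$ can be found explicitly under two further assumptions.

(i) *Irreducibility.* Only multiples of the identity commute with all the $h(q)$.

(ii) *One local coupling.* Some real linear combination of the $h(q)$ and the identity has rank one, or has rank two and trace zero.

Condition (ii) holds if one phonon modulates a single site energy or a single bond. It also holds if one phonon linearly modulates the bonds that meet at one site.

A *chiral symmetry* is a real symmetric matrix $\Gamma$, with $\Gamma^2=1$, that anticommutes with the traceless part of every $h(q)$.

**THEOREM 3 (Uniqueness and its exception).** *Assume (i) and (ii). Then the ground state is a nondegenerate singlet, unless $2N=n$ and there is a chiral symmetry $\Gamma$. In that case put $S_0=\frac12|\mathrm{Tr}\,\Gamma|$.*

*(a) If $S_0=0$, the ground space consists of one or two singlets.*

*(b) If $S_0>0$, it consists of exactly one singlet and one multiplet of spin $S_0$.*

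*The exception cannot occur if (ii) holds with rank one.*

*Remarks.*—(1) Under the hypotheses of the uniqueness theorem of [2], the graph is connected and every projector $|x\rangle\langle x|$ is a linear combination of the $h(q)$. That theorem is therefore a special case of Theorem 3. The existence theorem of [2] allows measurable coefficients, whereas we assume continuity.

(2) The uniqueness theorem of [2] needs at least $n$ phonon modes. Here one can suffice. For $h(q)=t+q|x\rangle\langle x|$, the ground state is unique whenever $|x\rangle$ is a cyclic vector of the hopping matrix $t$.

(3) Case (b) shows that Theorem 1 is sharp for every $S$, even among irreducible models.

The bond SSH model illustrates Theorem 3. Take any connected graph with $n\ge3$ and zero site energies, and let each hopping amplitude be a nonconstant function of its own phonon coordinate. Each bond matrix $b_{xy}=|x\rangle\langle y|+|y\rangle\langle x|$ is then a linear combination of the $h(q)$. A matrix that commutes with all the $b_{xy}^2$ is diagonal. It follows that (i) and (ii) hold, and that a chiral symmetry must be the sign function of a bipartition $\Lambda=\Lambda_A\cup\Lambda_B$. So the ground state is a unique singlet, in any dimension, unless the graph is bipartite and half filled. In that case a multiplet of spin $\frac12\big||\Lambda_A|-|\Lambda_B|\big|$ is among the ground states. This is Lieb's ferrimagnetic value [1], obtained here without Coulomb repulsion.

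In the original SSH ring, Eq. (1.4) of [2], the bonds do not vibrate independently:

$$H_{\rm SSH}=\sum_\sigma\sum_{x=1}^n t_x\,(c^\dagger_{x+1,\sigma}c_{x\sigma}+{\rm h.c.})+\sum_{x=1}^n\Big[\frac{p_x^2}{2M}+\frac\kappa2(q_{x+1}-q_x)^2\Big].\tag{1.3}$$

Here $t_x=t-\alpha(q_{x+1}-q_x)$, indices are taken modulo $n$, and the center of mass is removed by imposing $\sum q_x=0$.

**THEOREM 4 (The SSH ring).** *Let $n\ge4$, $\alpha\ne0$, $\kappa>0$ and $t\in\mathbf R$. Every ground state of (1.3) is a singlet.*

*(a) If $2N\neq n$, the ground state is unique.*

*(b) If $2N=n\equiv0 \pmod 4$, it is exactly twofold degenerate.*

*(c) If $2N=n\equiv2\pmod 4$, it is unique except at finitely many values of $t$, where it is twofold degenerate. For large $M$, at least $N$ of these values are true level crossings.*

Section II develops the path-integral tools. Theorems 1–3 are proved in Section III and Theorem 4 in Section IV. Section V is a discussion, and the Appendix collects standard facts about matrix groups.

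## II. PATH-INTEGRAL LEMMAS

Each spin multiplet has one member with $S^z=0$, so we work in that sector. Let $\mathcal F=\bigwedge^N\mathbf C^n$. As in [1,2], a wave function is a matrix $\Psi(q)$ on $\mathcal F$, whose two indices refer to the up and down electrons. The inner product is $\int\mathrm{Tr}\,\Phi^\dagger\Psi\,dq$.

Write $\hat A$ for the action of $\sum A_{xy}c_x^\dagger c_y$ on $\mathcal F$, and put $\rho(g)=\bigwedge^Ng$, so that $\rho(e^A)=e^{\hat A}$. Then

$$H\Psi=\Big(\sum_j\frac{p_j^2}{2M_j}+V\Big)\Psi+\hat h\Psi+\Psi\hat h.\tag{2.1}$$

The identity matrix $\mathbf 1$ is a sum of configurations with only empty and doubly occupied sites, so it is a singlet. For matrices, $\|\cdot\|$ denotes the operator norm and $\|\cdot\|_2$ the Hilbert-Schmidt norm.

Let $G$ be the closure in $GL(n,\mathbf R)$ of the group generated by the matrices $e^{sh(q)}$, $s\in\mathbf R$. It is a connected Lie group, closed under transposition. A subspace of $\mathcal F$ is called *invariant* if $\rho(G)$ preserves it. Its orthogonal projector then commutes with $\rho(G)$ and with every $\hat A$, $A\in\mathfrak p$.

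Let $\omega_s$ be Brownian motion with generator $-\sum p_j^2/2M_j$, and let $\mathbf E_q$ be the expectation for paths starting at $q$. Define

$$\frac{d\gamma_s}{ds}=-\gamma_s\,h(\omega_s),\quad\gamma_0=1,\qquad X_s=\rho(\gamma_s),\qquad w_s=e^{sE-\int_0^sV(\omega_r)dr}.$$

Then $\gamma_s\in G$ and $w_s\|X_s\|^2\le e^{s(E-\inf W)}$. The Trotter formula and dominated convergence give the Feynman-Kac formula

$$(e^{-s(H-E)}\Psi)(q)=\mathbf E_q\big[w_sX_s\Psi(\omega_s)X_s^T\big].\tag{2.2}$$

For fixed $s>0$, the right side is bounded uniformly in $q$ by a constant times the $L^2$ norm of $\Psi$. It is continuous in $q$ for continuous, compactly supported $\Psi$, and hence for all $\Psi\in L^2$. So every ground state $\Phi$ is bounded and continuous, and

$$\Phi(q)=\mathbf E_q\big[w_sX_s\Phi(\omega_s)X_s^T\big]\quad\text{for all }q\text{ and all }s>0.\tag{2.3}$$

We shall use the following *continuation principle*. Let $F(g,q')$ be continuous, and polynomial in the entries of $g$. Suppose that, for one starting point, $F(\gamma_s,\omega_s)=0$ almost surely for every $s>0$. Then $F=0$ on $G\times\mathbf R^\nu$.

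Indeed, Wiener measure has full support, so the identity holds for every continuous path from that starting point. Take paths that rest at $q^1,\dots,q^k$ for times $s_1,\dots,s_k$, move rapidly between these points, and end at $q'$. In the limit,

$$F(e^{-s_1h(q^1)}\cdots e^{-s_kh(q^k)},q')=0$$

for all $s_i>0$. By analyticity this holds for all real $s_i$, and these products are dense in $G$.

Fix a continuous, compactly supported function $f\ge0$, $f\not\equiv0$. Let $\Pi=\lim_{\beta\to\infty}e^{-\beta(H-E)}$ (a strong limit) be the ground-state projector, and put $\Psi_0=\Pi(f\mathbf 1)$. The first lemma is a Perron-Frobenius statement in the tradition of [1,2,8].

**LEMMA 1 (Structure of the ground space).** *$\Psi_0$ is a nonzero singlet. The matrix $\Psi_0(q)$ is positive semidefinite, and its range is an invariant subspace $\mathcal F_0$ independent of $q$. Let $P$ be the projector onto $\mathcal F_0$, and let $\mathcal C$ be the space of matrices $C=PCP$ that commute with $\rho(G)$. Then*

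$$C\mapsto\Psi_0C=\Pi(fC)$$

*is a linear bijection from $\mathcal C$ onto the ground space with $S^z=0$.*

**Proof.** Let $\Phi$ be a pointwise positive semidefinite ground state, and suppose $\Phi(q)v=0$. By (2.3), $\Phi(\omega_s)X_s^Tv=0$ almost surely. By continuation, $\Phi(q')\rho(g)^Tv=0$ for all $q'$ and all $g\in G$. So the kernel of such a ground state is constant and invariant.

By (2.2), the semigroup commutes with taking adjoints and preserves positive semidefiniteness. Thus the preceding paragraph applies to $\Psi_0$, which is a singlet because $f\mathbf 1$ is one. Also, the ground space is spanned by Hermitian ground states. Write such a state as $\Phi=\Phi_+-\Phi_-$, with $|\Phi|=\Phi_++\Phi_-$ in the matrix sense. Then

$$\langle|\Phi|,e^{-(H-E)}|\Phi|\rangle-\langle\Phi,e^{-(H-E)}\Phi\rangle=4\langle\Phi_+,e^{-(H-E)}\Phi_-\rangle\ge0 .$$

Hence $|\Phi|$ is a ground state too, and $\ker\Phi(q)=\ker|\Phi(q)|$ is constant and invariant.

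Multiplication by $P^\perp=\mathbf 1-P$ commutes with $H$, so

$$\Pi(fP^\perp)=P^\perp\Psi_0=0.\tag{2.4}$$

Therefore $\int f\,\mathrm{Tr}\,P^\perp|\Phi|\,dq=0$. This gives $\Phi P^\perp=0$ at one point, and hence at all points. So every ground state satisfies $\Phi=P\Phi P$, and in particular $\Psi_0\ne0$.

For Hermitian $\Phi$, the matrix $C(q)=\Psi_0(q)^{-1}\Phi(q)$ on $\mathcal F_0$ is diagonalizable with real spectrum. Its eigenspaces $\mathcal F_0\cap\ker(\Phi-\lambda\Psi_0)$ are constant and invariant. So $C$ is constant and belongs to $\mathcal C$. Conversely, right multiplication by $C\in\mathcal C$ commutes with $H$, which gives $\Pi(fC)=\Psi_0C$. This vanishes only if $C=0$. **Q.E.D.**

Lemma 1 does not determine the spin of $\Psi_0C$. For that we study the normalized propagator $Y_\beta=X_\beta/\|X_\beta\|$ at long times. It lies in the compact set $\mathcal X$, the closure of $\{\rho(g)/\|\rho(g)\|:g\in G\}$. Define positive measures $\mu_\beta$ on $\mathcal X$ by

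$$\int\chi\,d\mu_\beta=\int f(q)\,\mathbf E_q\big[w_\beta\|X_\beta\|^2\chi(Y_\beta)f(\omega_\beta)\big]dq .$$

By (2.2), their masses are at most $\langle f\mathbf 1,f\mathbf 1\rangle$. Let $\mu$ be a weak limit along a sequence $\beta\to\infty$. For every constant matrix $D$, (2.2) gives

$$\langle fD,\Pi(fD)\rangle=\int\mathrm{Tr}\,(D^\dagger YDY^T)\,d\mu(Y).\tag{2.5}$$

The next proof adapts the martingale argument that Maassen and Kümmerer [9] used to show that repeated quantum measurements drive a state into a "dark" subspace.

**LEMMA 2 (Comparable growth).** *For each $Y\in\mathrm{supp}\,\mu$ there is a constant $c$ such that*

$$\|\rho(g)v\|\le c\,\|\rho(g)v'\|\tag{2.6}$$

*for all $g\in G$ and all unit vectors $v,v'\in\mathrm{Ran}\,Y^T$.*

**Proof.** Put $Z_s=w_sX_s\Psi_0(\omega_s)X_s^T$. By (2.3) and the Markov property, $Z_s$ is a positive semidefinite martingale. Therefore

$$\Delta_s(q,Y)=\mathbf E_q\|YZ_sY^T\|_2-\|Y\Psi_0(q)Y^T\|_2$$

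is nonnegative and nondecreasing in $s$. It is continuous in $(q,Y)$ by dominated convergence. Hence $\delta_s(Y)=\min_{q\in\mathrm{supp}f}\Delta_s(q,Y)$ is continuous.

The function $m(\beta)=\int f(q)\,\mathbf E_q\|Z_\beta\|_2\,dq$ is nondecreasing. Since $\|Z_\beta\|_2\le\mathrm{Tr}\,Z_\beta$, it is bounded by $\int f\,\mathrm{Tr}\,\Psi_0\,dq$. The Markov property gives

$$m(\beta+s)-m(\beta)=\int f(q)\,\mathbf E_q\big[w_\beta\|X_\beta\|^2\Delta_s(\omega_\beta,Y_\beta)\big]dq\ \ge\ \frac1{\max f}\int\delta_s\,d\mu_\beta .$$

The left side tends to zero as $\beta\to\infty$. So $\delta_s=0$ on $\mathrm{supp}\,\mu$ for every $s$.

Fix $Y\in\mathrm{supp}\,\mu$. The sets $\{q\in\mathrm{supp}f:\Delta_s(q,Y)=0\}$ are compact, nonempty and nested, so they have a common point $q$. Equality in the triangle inequality for a Euclidean norm forces $YZ_sY^T$ to be almost surely a real multiple of its mean $Y\Psi_0(q)Y^T$. Membership in a fixed linear space is a linear condition, so continuation gives numbers $\theta(g)$ with

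$$Y\rho(g)\Psi_0(q)\rho(g)^TY^T=\theta(g)\,Y\Psi_0(q)Y^T,\qquad g\in G.$$

In other words, for all $v\in\mathrm{Ran}\,Y^T$,

$$\langle\rho(g)^Tv,\Psi_0(q)\rho(g)^Tv\rangle=\theta(g)\langle v,\Psi_0(q)v\rangle.\tag{2.7}$$

Since $P^\perp$ commutes with every element of $\mathcal X$, (2.4) and (2.5) give $\int\|YP^\perp\|_2^2\,d\mu=0$. Thus $\mathrm{Ran}\,Y^T\subset\mathcal F_0$. On this invariant subspace $c_1\le\Psi_0(q)\le c_2$, with $c_1>0$. For unit vectors $v\in\mathrm{Ran}\,Y^T$, (2.7) now places $\|\rho(g)^Tv\|^2$ between $\theta(g)c_1/c_2$ and $\theta(g)c_2/c_1$. Since $G^T=G$, this proves (2.6). **Q.E.D.**

We now use the fact that $\rho$ is an exterior power. For an orthonormal basis $u_1,\dots,u_n$ and an $N$-element set $I$, let $u_I=\bigwedge_{i\in I}u_i$.

**LEMMA 3 (Shell structure).** *Let $Y\in\mathrm{supp}\,\mu$. There are a maximal commuting subspace $\mathfrak a\subset\mathfrak p$, a real orthonormal basis with $Au_i=a_i(A)u_i$ for $A\in\mathfrak a$, and integers $0\le l<N\le l'\le n$, with the following properties.*

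*(a) $\mathrm{Ran}\,Y^T$ is spanned by the $u_I$ with $\{1,\dots,l\}\subset I\subset\{1,\dots,l'\}$.*

*(b) Some $A_*\in\mathfrak a$ has $a_1(A_*)\le\dots\le a_n(A_*)$, with strict inequality after position $l$ (if $l>0$) and after position $l'$ (if $l'<n$).*

*(c) If $l'>N$, then $a_{l+1}=\dots=a_{l'}$ on all of $\mathfrak a$, and $\varepsilon_{l+1}=\varepsilon_{l'}$ on a nonempty open subset of $\mathfrak p$.*

**Proof.** Write $Y=\lim\rho(g_j)/\|\rho(g_j)\|$. By the Appendix, $g_j=k_je^{-A_j}k_j'$. Here $A_j$ lies in a fixed maximal commuting subspace $\mathfrak a$, and $k_j,k_j'$ lie in the compact group $K=G\cap O(n)$.

Pass to a subsequence and number a joint eigenbasis of $\mathfrak a$ so that $k_j\to k$, $k'_j\to k'$, the $a_i(A_j)$ are nondecreasing in $i$, and each $a_i(A_j)-a_N(A_j)$ converges in $[-\infty,\infty]$. Let $l+1,\dots,l'$ be the indices with a finite limit. Then (b) holds with $A_*=A_j$ for large $j$.

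The matrix $\rho(e^{-A_j})/\|\rho(e^{-A_j})\|$ multiplies $u_I$ by

$$\exp\Big[-\sum_{i\in I\triangle\{1,\dots,N\}}|a_i(A_j)-a_N(A_j)|\Big].$$

This has a nonzero limit exactly for the sets $I$ listed in (a). Replacing $\mathfrak a$, $A_*$ and $u_i$ by $k'^T\mathfrak ak'$, $k'^TA_*k'$ and $k'^Tu_i$, we obtain (a).

Now apply (2.6) to $g=e^{sA}$, with $A\in\mathfrak a$ and $s\to\pm\infty$. It shows that $\sum_{i\in I}a_i(A)$ is the same for all the sets in (a). If $l'>N$, any two indices in $\{l+1,\dots,l'\}$ can be exchanged between two such sets, so $a_{l+1}=\dots=a_{l'}$. By (b), $\varepsilon_{l+1}=\varepsilon_{l'}$ on a neighborhood of $A_*$ in $\mathfrak a$. By the Appendix, the $K$-conjugates of this neighborhood contain a nonempty open subset of $\mathfrak p$. **Q.E.D.**

## III. GENERAL MODEL PROOFS

**Proof of Theorem 1.**—By Lemma 1, a ground state with spin $S$ and $S^z=0$ has the form $\Pi(fC)$. Since $\Pi$ commutes with the total spin, it also equals $\Pi(fD)$, where $D$ is the spin-$S$ component of $C$. By (2.5), $YDY^T\neq0$ for some $Y\in\mathrm{supp}\,\mu$. So $D$ is not orthogonal to $\mathrm{Ran}\,Y^T\otimes\mathrm{Ran}\,Y^T$.

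By Lemma 3(a), every state in this space has $u_1,\dots,u_l$ doubly occupied and has its other $2(N-l)$ electrons in the orbitals $u_{l+1},\dots,u_{l'}$. Therefore

$$S\le\min(N-l,\ l'-N).$$

Since $S\ge1$, Lemma 3(c) applies and gives statement (b). It also shows that every element of $\mathfrak a$ has an eigenvalue of multiplicity at least $l'-l\ge2S$. Every element of $\mathfrak p$ is conjugate to an element of $\mathfrak a$, which gives (a). **Q.E.D.**

**Proof of Theorem 2.**—All ground states are singlets by Theorem 1(b). The rest of the proof has three steps.

*Step 1: the upper bound.* For $A\in\mathfrak p_N$, let $\phi_A$ be the normalized Fermi sea, that is, the nondegenerate lowest eigenvector of $\hat A$. Since $\mathfrak p_N$ is dense, Lemma 3(c) forces $l'=N$. So for each $Y\in\mathrm{supp}\,\mu$, the range of $Y^T$ is spanned by one Fermi sea.

A matrix $C$ that commutes with $\rho(G)$ commutes with $\hat A$, so $C\phi_A=c(A)\phi_A$. The function $c$ is continuous and takes finitely many values. It is therefore constant on each component of $\mathfrak p_N$. If $C\in\mathcal C$ and $c\equiv0$, then $CY^T=0$ on $\mathrm{supp}\,\mu$, and (2.5) and Lemma 1 give $C=0$. Thus $C\mapsto c$ is injective on $\mathcal C$, which proves the bound.

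*Step 2: one sector for each component.* For a component $\mathcal O$, let $\mathcal F_{\mathcal O}$ be the invariant subspace generated by the $\phi_A$, $A\in\mathcal O$. Apply the constancy of $c$ to projectors. It shows that every invariant subspace either contains $\mathcal F_{\mathcal O}$ or is orthogonal to it. So the $\mathcal F_{\mathcal O}$ are irreducible, and any two are equal or orthogonal. The injectivity in Step 1 shows that $\mathcal F_0$ is a sum of some of them.

We claim that different components give different subspaces. Suppose that $A,B\in\mathfrak p_N$ give the same one. Then $\langle\phi_B,\rho(g)\phi_A\rangle\ne0$ for some $g\in G$. Choose a path $g_\tau$ in $G$ from $1$ to $g$, and join $e^{-RB}$ to $e^{-RA}$ by the four arcs

$$e^{-RB}g_\tau,\qquad e^{-RB}g\,e^{-sA},\qquad e^{-sB}g\,e^{-RA},\qquad g_\tau e^{-RA}\qquad(0\le s\le R).$$

After normalization, $\rho(e^{-sA})$ extends continuously to $s=\infty$, where it equals $|\phi_A\rangle\langle\phi_A|$. The same holds for $B$. With $R=\infty$, the images of the four arcs under $\rho$, normalized in this way, form a compact set of matrices of rank exactly one.

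Hence, for large finite $R$, the top singular value of $\rho(\gamma)$ is simple at every point $\gamma$ of the path. The matrix $-\log\gamma^T\gamma$, which lies in $\mathfrak p$ by the Appendix, then moves from $2RB$ to $2RA$ inside $\mathfrak p_N$. So $A$ and $B$ belong to the same component, as claimed.

Let $e(\mathcal O)$ be the lowest energy of $H$ among wave functions whose values are matrices on $\mathcal F_{\mathcal O}$. If $W\to\infty$, the spectrum is discrete, and Lemma 1 gives

$$\text{degeneracy}=\#\{\mathcal O:\ e(\mathcal O)=E\}.\tag{3.1}$$

*Step 3: heavy phonons.* Suppose that $W\to\infty$ and that $h(q)\in\mathcal O$ at every minimizer $q$ of $W$. We claim that, for all sufficiently large masses, only $\mathcal O$ contributes to (3.1).

Trial functions concentrated near a minimizer show that $e(\mathcal O)\to\min W$ as the masses tend to infinity. In any other sector, the lowest eigenvalue of the potential in (2.1) is a continuous function that is at least $W$. It exceeds $W$ at each minimizer, because that sector is orthogonal to $\phi_{h(q)}$. Its minimum is therefore strictly larger than $\min W$, and it does not depend on the masses. This proves the claim.

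Finally, let $h(q^0)$ and $h(q^1)$ lie in different components. For $i=0,1$, choose $V_i$ so that $W_i(q)-|q|^2$ is bounded and $q^i$ is the only minimizer of $W_i$. Fix masses large enough for both. Along $V=(1-\tau)V_0+\tau V_1$, the energies $e(\mathcal O)$ are continuous in $\tau$. The lowest sector differs at the two ends, so two sectors are lowest at some $\tau$. **Q.E.D.**

**Proof of Theorem 3.**—The particle number is fixed, so we may absorb the trace of $h$ into $V$ and assume $\mathrm{Tr}\,h=0$. Let $\mathfrak g$ be the real Lie algebra generated by the $h(q)$. Its symmetric elements form $\mathfrak p$. Its complexification $\mathfrak g_{\mathbf C}$ is traceless and, by (i), acts irreducibly. It is therefore semisimple.

We use two theorems of Kostant [10, Theorems 1.1 and 1.2]:

*Let a semisimple Lie subalgebra of $\mathfrak{sl}(n,\mathbf C)$ act irreducibly on $\mathbf C^n$. If in some basis it contains $\mathrm{diag}(n-1,-1,\dots,-1)$, it is $\mathfrak{sl}(n)$. If in some basis it contains $\mathrm{diag}(1,0,\dots,0,-1)$, it is $\mathfrak{sl}(n)$, or the full orthogonal or symplectic algebra of a nondegenerate bilinear form.*

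By (ii), one of these statements applies.

In the orthogonal and symplectic cases, the matrix $\Gamma$ of the form anticommutes with every $h(q)$. By (i), such a matrix is unique up to a factor. It can therefore be chosen real. Then $\Gamma^T\Gamma$ commutes with every $h(q)$, so we may take $\Gamma$ orthogonal. Since $\mathfrak g$ consists of the real matrices in $\mathfrak g_{\mathbf C}$,

$$\mathfrak p=\{A\text{ real symmetric}:\ A\Gamma=-\Gamma A\}.\tag{3.2}$$

The algebra $\mathfrak{sl}(n)$ preserves no nondegenerate symmetric form. So a chiral symmetry exists precisely in the orthogonal case, and never when (ii) holds with rank one.

*The irreducible cases.* The space $\bigwedge^N\mathbf C^n$ is irreducible under $\mathfrak{sl}(n)$. It is irreducible under $\mathfrak{so}(n)$ when $2N\ne n$, and is the sum of two inequivalent irreducible pieces when $2N=n$ [11, §§15.2, 19.2, 19.4]. Whenever it is irreducible, $\dim\mathcal C=1$ and Lemma 1 gives a unique singlet.

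*The symplectic case.* Here $n=2m$ and $\Gamma^2=-1$. If $Au=\lambda u$, then $A\Gamma u=-\lambda\Gamma u$. So, in a basis adapted to $\Gamma$, the space $\mathfrak p$ consists of the matrices

$$k\,\mathrm{diag}(\lambda_1,\dots,\lambda_m,-\lambda_1,\dots,-\lambda_m)\,k^T,\qquad\lambda_1\ge\dots\ge\lambda_m\ge0.$$

Here $k$ runs over the connected group $U(m)$ of orthogonal matrices commuting with $\Gamma$. The gap condition makes one of these inequalities strict, which defines a dense convex set of $\lambda$'s. Thus $\mathfrak p_N$ is dense and connected, and Theorem 2 gives a unique singlet.

*The exception, with $S_0=0$.* In an eigenbasis of $\Gamma$, (3.2) consists of all matrices

$$A=\begin{pmatrix}0&T\\T^T&0\end{pmatrix}\tag{3.3}$$

with $T$ a real $N\times N$ matrix. The gap condition is $\det T\ne0$. So $\mathfrak p_N$ is dense and has the two components $\mathcal O_\pm=\{\pm\det T>0\}$. Theorem 2 gives (a).

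*The exception, with $S_0>0$.* Since $\dim\mathcal C\le2$, there are at most two ground multiplets. One of them is the singlet $\Psi_0$. We construct a second.

Put $r=N-S_0$, so that the block $T$ in (3.3) has size $(n-r)\times r$. The sector $S^z=S_0$ has $n-r$ up electrons and $r$ down electrons. A particle-hole transformation of the up electrons turns them into $r$ particles with one-body matrix $-h$, and conjugation by $\Gamma$ turns $-h$ into $h$. So in this sector $H$ is unitarily equivalent to the operator $H'$ given by (2.1) with $N$ replaced by $r$ and the same $V$. In particular, $H'\ge E$.

Each $A\in\mathfrak p$ has a spectrum symmetric about zero and a kernel of dimension at least $2S_0$. Thus $\varepsilon_{r+1}(A)=\dots=\varepsilon_N(A)=0$. Writing $g=ke^{-A}$ as in the Appendix, we get $\|\bigwedge^rg\|=\|\bigwedge^Ng\|$ for all $g\in G$. Formula (2.2), applied to both operators, now gives

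$$\langle f\mathbf 1,e^{-\beta(H'-E)}f\mathbf 1\rangle\ \ge\ \frac{\langle f\mathbf 1,e^{-\beta(H-E)}f\mathbf 1\rangle}{\dim\mathcal F}\ \ge\ \frac{\langle\Psi_0,\Psi_0\rangle}{\dim\mathcal F}>0 .$$

Letting $\beta\to\infty$ shows that $E$ is an eigenvalue of $H'$. So $H$ has a ground multiplet of spin $S\ge S_0$. If $T$ has $r$ distinct nonzero singular values, no eigenvalue of $A$ has multiplicity above $2S_0$. Theorem 1(a) then gives $S=S_0$. **Q.E.D.**

## IV. SSH RING PROOF

**Proof of Theorem 4.**—Clearly $W\to\infty$. The span of the $h(q)$ contains the derivative with respect to $q_x$, which is a nonzero multiple of

$$d_x=|x\rangle\langle v_x|+|v_x\rangle\langle x|,\qquad|v_x\rangle=|x-1\rangle-|x+1\rangle .$$

This matrix has rank two and trace zero, so (ii) holds. For $n\ge4$,

$$d_xd_{x+2}=-(1+\delta_{n,4})\,|x\rangle\langle x+2| .$$

Multiplying by the transpose shows that $|x\rangle\langle x|$ lies in the associative algebra generated by the $h(q)$. A matrix that commutes with every $h(q)$ is therefore diagonal. Since it commutes with every $d_x$, it is a scalar. So (i) holds, and Theorem 3 gives (a).

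Now let $n=2N$. Then $\Gamma=\mathrm{diag}((-1)^x)$ is a chiral symmetry with trace zero, so all ground states are singlets. The space $\mathfrak p$ and the sectors $\mathcal F_{\mathcal O_\pm}$ do not depend on $t$. Write $e_\pm(t)=e(\mathcal O_\pm)$. By (3.1), the ground state is twofold degenerate if $e_+=e_-$ and is unique otherwise. For a nearest-neighbor matrix on the ring, the block in (3.3) satisfies

$$\det T=t_1t_3\cdots t_{n-1}+(-1)^{N-1}t_2t_4\cdots t_n.\tag{4.1}$$

If $N$ is even, translation by one site reverses the sign of (4.1), so it exchanges the two sectors. It is a symmetry of $H$, and hence $e_+=e_-$. This proves (b).

Let $N$ be odd. The proof of Lemma 1, applied to the irreducible space $\mathcal F_{\mathcal O_\pm}$ in place of $\mathcal F$, shows that $e_\pm(t)$ is a simple eigenvalue within its sector. It is isolated, and $t$ multiplies a bounded operator. So $e_\pm$ is real analytic on $\mathbf R$.

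The uniform matrix with all $t_x=1$ has $\det T=2$, so its Fermi sea lies in $\mathcal F_{\mathcal O_+}$. Let $\lambda_+<\lambda_-$ be the lowest eigenvalues of its second quantization on the two subspaces. For $t>0$, a fixed trial function gives $e_+(t)\le2t\lambda_++\text{const}$. The lower bound on $H$ at $t=0$ gives $e_-(t)\ge2t\lambda_--\text{const}$. So $e_--e_+>0$ for large positive $t$.

Since $N$ is odd, the negative of the uniform matrix lies in $\mathcal O_-$. The same argument gives $e_--e_+<0$ for large negative $t$. The analytic function $e_--e_+$ therefore has finitely many zeros.

It remains to produce the crossings. The $t_x$ range over all real values with $\sum t_x=nt$. If $\sigma_1,\dots,\sigma_N$ are the singular values of $T$, then $\sum t_x^2=\sum\sigma_i^2$. With $b=2\alpha^2/\kappa$, and for fixed $t$,

$$W=\frac{\kappa}{2\alpha^2}\sum_x(t_x-t)^2-2\sum_i\sigma_i=\frac{\kappa}{2\alpha^2}\sum_i(\sigma_i-b)^2+\text{const}.\tag{4.2}$$

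The last sum vanishes exactly when $h^2=b^2$. For $n\ge6$, this means $t_xt_{x+1}=0$ and $t_x^2+t_{x+1}^2=b^2$ for all $x$. That is, every other bond vanishes and the remaining $N$ bonds equal $\pm b$.

Such a configuration with $j$ negative bonds satisfies the constraint $\sum t_x=nt$ precisely when

$$t=t^{(j)}=\frac{\alpha^2}{\kappa}\Big(1-\frac{2j}N\Big),\qquad j=0,\dots,N.$$

At $t=t^{(j)}$, these configurations are therefore all the minimizers of $W$. By (4.1), each of them has $\det T=(-1)^jb^N$. Step 3 of the proof of Theorem 2 shows that, for large $M$, the sign of $e_--e_+$ at $t^{(j)}$ is $(-1)^j$ for every $j$. So $e_--e_+$ changes sign at least $N$ times. **Q.E.D.**

## V. DISCUSSION

The spin of the interacting ground states is limited by one-body data. Phonons of finite mass can support spin $S$ only if a $2S$-fold level persists throughout $\mathfrak p$. Degeneracies at special configurations, such as the symmetric point of a Jahn-Teller molecule, are not enough.

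When the Fermi level is generically gapped, the possible ground states are labelled by the components of $\mathfrak p_N$. If the range of $h$ meets every component, then connectedness of $\mathfrak p_N$ is necessary and sufficient for the ground state to be unique for all phonon potentials and masses.

The exception in Theorem 3 is tied to the known $O(4)$ symmetry of bipartite SSH models [12]. An analogous "one or two" alternative, including the doubling forced by a lattice symmetry, was proved for interacting spinless fermions by Wei, Han, Xie and Xiang [13] using Majorana reflection positivity. The distinction between rings of length $4k$ and $4k+2$ is familiar from the static Peierls problem [14].

Freericks and Lieb deduced from uniqueness that the finite Holstein model has no ground-state level crossings. Theorem 4 extends this conclusion to the SSH ring away from half filling, and shows that it fails for half-filled rings of length $4k+2$. The crossings constructed above lie in the strong-coupling range $|t|<\alpha^2/\kappa$, where the linearized hopping changes sign. They are a property of the model (1.3), and we make no claim about real polymers.

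All the results concern finite systems, real hopping and an even number of electrons. They give no lower bound on the spin gap that is uniform in the volume.

## APPENDIX: POLAR DECOMPOSITION IN $G$

The following facts are standard parts of Cartan's theory. We include proofs because $G$ need not be semisimple.

By the Jacobi identity, the Lie algebra generated by the $h(q)$ is $\mathfrak g=\mathfrak p\oplus\mathfrak k$. Here $\mathfrak k$ is spanned by the commutators $[A,B]$ with $A,B\in\mathfrak p$, and it consists of antisymmetric matrices. The Trotter product and commutator formulas give $\exp\mathfrak g\subset G$. So the compact group $K=G\cap O(n)$ contains $\exp\mathfrak k$.

**LEMMA 4.** *Let $\mathfrak a$ be a maximal commuting subspace of $\mathfrak p$.*

*(a) Each $g\in G$ equals $ke^{-A}$ with $k\in K$ and $A\in\mathfrak p$. Conjugation by $K$ preserves $\mathfrak p$.*

*(b) Each $A\in\mathfrak p$ is $K$-conjugate to an element of $\mathfrak a$. Hence $G=K(\exp\mathfrak a)K$.*

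*(c) The $K$-conjugates of a nonempty open subset of $\mathfrak a$ contain a nonempty open subset of $\mathfrak p$.*

**Proof.** Mostow [15] proved that if a linear space $\mathfrak p$ of real symmetric matrices is closed under double commutators, then $e^Ae^Be^A\in\exp\mathfrak p$ for all $A,B\in\mathfrak p$. The set $\exp\mathfrak p$ is closed in $GL(n,\mathbf R)$. Taking products and limits, we get $g^T(\exp\mathfrak p)g\subset\exp\mathfrak p$ for every $g\in G$. In particular $g^Tg=e^{-2A}$ with $A\in\mathfrak p$, and then $ge^A\in K$. For $g\in K$, taking logarithms gives $g^T\mathfrak pg=\mathfrak p$. This proves (a).

Call $A_0\in\mathfrak a$ generic if its eigenspaces are the joint eigenspaces of $\mathfrak a$. Generic elements are dense in $\mathfrak a$. An element of $\mathfrak p$ that commutes with a generic $A_0$ commutes with $\mathfrak a$, so it lies in $\mathfrak a$ by maximality.

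Given $A\in\mathfrak p$, let $B$ maximize $\mathrm{Tr}\,BA_0$ among the $K$-conjugates of $A$. Put $Z=[A_0,B]\in\mathfrak k$. Differentiating along $e^{sZ}Be^{-sZ}$ gives $0=\mathrm{Tr}\,[Z,B]A_0=\|Z\|_2^2$. So $B\in\mathfrak a$, which proves (b).

For (c), choose a generic $A_0$ in the open set. The derivative at $(0,A_0)$ of the map $(Z,A)\mapsto e^ZAe^{-Z}$, from $\mathfrak k\times\mathfrak a$ to $\mathfrak p$, has range $\mathfrak a+[\mathfrak k,A_0]$. Suppose $B\in\mathfrak p$ is orthogonal to this range. With $Z=[A_0,B]$ we get $0=\mathrm{Tr}\,B[Z,A_0]=-\|Z\|_2^2$. So $B\in\mathfrak a$, and hence $B=0$. The derivative is therefore onto, and (c) follows from the implicit function theorem. **Q.E.D.**
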